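\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Element Orders and the Exponent of a Verbal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the following conjecture. For every $e$ there is a number $k$ such that, if $w$ is a word and all products of $k$ values of $w$ in a finite group $G$ have order dividing $e$, then the exponent of $w(G)$ is bounded in terms of $e$ and $w$. Detomi, Morigi and Shumyatsky reached this conclusion by assuming an exponent bound on all nilpotent subgroups generated by such products, which leaves the case of $p$-groups untouched. We prove that a finite $p$-group has $p$-bounded exponent if it is generated by an inverse-closed normal subset in which all products of at most $2p$ elements have order dividing $p$ (Theorem A). We deduce the conjecture for all words and all squarefree $e$ (Theorem B). The bounds do not depend on the number of generators.
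\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a group word and $G$ a group. The verbal subgroup $w(G)$ is generated by the values that $w$ takes in $G$. As in \cite{DMS}, we write $w_k$ for the product of $k$ copies of $w$ in disjoint sets of variables, so that the $w_k$-values are the products of at most $k$ values of $w$. We ask to what extent the orders of these elements control the orders of all elements of $w(G)$.

Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2} led to local answers. For example, Shumyatsky proved that $G'$ is locally finite if $G$ is residually finite and satisfies the law $[x,y]^{q}\equiv1$ for a prime power $q$ \cite{S1}. For finite groups these methods give bounds that depend on the number of generators. Two recent results that allow arbitrarily many generators are the theorem of Peng and Yang that periodic profinite groups have finite exponent \cite{PY}, and the theorem of Ren and Yue that the variety of locally finite groups of a given exponent is finitely based \cite{RY}. In both, a condition is imposed on the order of every element of the group.

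Bounds for the exponent of $w(G)$ that do not depend on the number of generators were obtained by Shumyatsky for multilinear commutators \cite{S2}, and by Detomi, Morigi and Shumyatsky for arbitrary words. The latter result \cite[Theorem B]{DMS} provides, for each $e$, a number $k$ such that $w(G)$ has exponent bounded in terms of $e$ and $w$ whenever $G$ is finite and all its nilpotent subgroups generated by $w_k$-values have exponent dividing $e$. This hypothesis concerns products of arbitrarily many $w$-values. In fact, when $G$ is nilpotent it already contains the conclusion. One would like to replace it by a single law.
\medskip

{\sc Conjecture.} {\it For every positive integer $e$ there is a number $k=k(e)$ with the following property. If $w$ is a word and $G$ is a finite group in which all $w_k$-values have order dividing $e$, then the exponent of $w(G)$ is bounded in terms of $e$ and $w$.}
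\medskip

By \cite{DMS}, the whole difficulty lies in $p$-groups. Our first result deals with it when $e=p$. No words are involved.
\medskip

{\sc Theorem A.} {\it Let $G$ be a finite $p$-group generated by a normal subset $X=X^{-1}$. Suppose that every product of at most $2p$ elements of $X$ has order dividing $p$. Then the exponent of $G$ is bounded in terms of $p$ alone.}
\medskip

If $X$ contains $[g,x]$ for all $g\in G$ and $x\in X$, the proof allows $p$ in place of $2p$. Thus, if all products of $p$ commutators in a finite $p$-group have order dividing $p$, then the exponent of the derived group is bounded in terms of $p$. Our second result concerns arbitrary finite groups and arbitrary words.
\medskip

{\sc Theorem B.} {\it For every squarefree positive integer $e$ there is a number $k=k(e)$ with the following property. If $w$ is a word and $G$ is a finite group in which all $w_k$-values have order dividing $e$, then the exponent of $w(G)$ is bounded in terms of $e$ and $w$.}
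\medskip

It follows that in a profinite group satisfying the same law the closure of $w(G)$ has finite exponent. We have not proved the conjecture when $e$ is divisible by the square of a prime. Nor do we know whether one can take $k=1$ for $w=[x,y]$.

To prove Theorem A we let $G$ act on a suitable elementary abelian normal subgroup and show that the operators so obtained span an algebra with a polynomial identity of bounded degree. The identity is found by counting dimensions in associated graded algebras. The ring-theoretic tool needed for the count is established in the next section. It is a form of the assertion, conjectured by Zelmanov (see \cite[Section 4]{DDN}), that the enveloping algebra of an $n$-Engel Lie algebra of characteristic $p>n$ satisfies a polynomial identity, and we include a full proof. Theorems A and B are proved in Sections 3 and 4. Theorem A relies on results of Kostrikin \cite{Ko}, Kemer \cite{Ke} and Mann \cite{M}. Theorem B also uses \cite{DMS}, and hence the classification of finite simple groups. We give no explicit bounds.

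\section{An identity in enveloping algebras}

A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$. Commutators and Lie brackets are left-normed, and permutations act on the left. If $U$ is a subspace of an associative algebra, then $U^k$ is the span of the associative products of $k$ elements of $U$, and $U^0$ is the ground field.

Let $A$ be a unital associative algebra over a field of characteristic $p$, generated by a Lie subalgebra $L$. We call the pair $(A,L)$ \emph{admissible} if
\begin{equation}\label{engel}
\sum_{\sigma\in S_{p-1}}y_{\sigma(1)}\cdots y_{\sigma(p-1)}=0
\qquad\text{for all }y_1,\dots,y_{p-1}\in L.
\end{equation}
Our aim is to obtain an identity of the form
\begin{equation}\label{sparse}
\sum_{\sigma\in S_M}y_{\sigma(1)}t_1y_{\sigma(2)}t_2\cdots t_{M-1}y_{\sigma(M)}=0,
\end{equation}
in which arbitrary factors stand between the elements being permuted.

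\begin{prop}\label{main}
There is a number $M=M(p)$ such that in every admissible pair $(A,L)$ over $\F_p$ the equality \eqref{sparse} holds for all $y_i\in L$ and $t_j\in A$.
\end{prop}

We begin with some immediate consequences of \eqref{engel}.

\begin{lem}\label{basic}
Let $(A,L)$ be an admissible pair.
\begin{itemize}
\item[(i)] $A=L^0+L^1+\dots+L^{p-2}$.
\item[(ii)] $L$ satisfies the Engel identity $[x,{}_{p-1}y]=0$.
\item[(iii)] If $\Lambda$ and $\Omega$ are ideals of $L$ with $[\Lambda,\Lambda]\subseteq\Omega$, then $A\Omega=\Omega A$ and $\Lambda^{p-1}\subseteq A\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Modulo shorter products the left side of \eqref{engel} equals $(p-1)!\,y_1\cdots y_{p-1}$. This gives (i). The equality $A\Omega=\Omega A$ follows from $[\Omega,L]\subseteq\Omega$. The elements of $\Lambda$ commute modulo this ideal, so \eqref{engel} also gives (iii). Finally, \eqref{engel} implies $y^{p-1}=0$ and $\sum_{j=0}^{p-2}y^jxy^{p-2-j}=0$. Since $[x,{}_{p-1}y]=\sum_{j=0}^{p-1}y^jxy^{p-1-j}$ in characteristic $p$, (ii) follows.
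\end{proof}

The next lemma is due to Kostrikin \cite{Ko}.

\begin{lem}\label{kostrikin}
Every nonzero $n$-Engel Lie algebra over a field of characteristic $p>n$ has a nonzero abelian ideal and is locally nilpotent.
\end{lem}

Kemer proved that an associative algebra with a polynomial identity over a field of characteristic $p$ satisfies all multilinear identities of the algebra of $d\times d$ matrices, for some $d$ \cite{Ke}. That matrix algebra satisfies \eqref{sparse} for $M>(p-1)d^2$, because among any $M$ matrix units there are $p$ equal ones. We use the theorem in the following form.

\begin{lem}\label{kemer}
An associative algebra of characteristic $p$ with a polynomial identity satisfies \eqref{sparse}, for arbitrary elements $y_i,t_j$, whenever $M$ is large enough. For algebras over $\F_p$ with a multilinear identity of degree $s$, one can choose $M$ to be $(p,s)$-bounded.
\end{lem}

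For the last assertion, apply the first one to the relatively free algebras defined by the finitely many nonzero multilinear polynomials of degree $s$ over $\F_p$.

Let $\F$ be the algebraic closure of $\F_p$. We need three facts about the group algebras of symmetric groups. The first is Latyshev's well-known count \cite{La}.

\begin{lem}\label{sym}
Let $0\ne c=\sum c_\sigma\sigma\in\F S_d$. Let $I_m$ be the two-sided ideal of $\F S_m$ generated by $c$, with $I_m=0$ for $m<d$.
\begin{itemize}
\item[(i)] The codimension of $I_m$ is at most $d^{2m}$.
\item[(ii)] For large $m$ the ideal $I_m$ contains $\sum_{\sigma\in S_m}\sigma$.
\item[(iii)] For every constant $C$ there is an $m$ such that $\F S_m$ has a simple module of dimension greater than $C^m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Modulo $I_m$, a permutation with a decreasing subsequence of length $d$ is a linear combination of lexicographically smaller ones. Any other permutation is a union of at most $d$ increasing subsequences, and so is determined by a colouring of its positions and a colouring of its values with $d$ colours.

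(ii) Let $O$ be the quotient of the polynomial ring $\F[\xi_{ij}: i,j\ge1]$ by the ideal generated by all the polynomials $\sum c_\sigma\xi_{i_1j_{\sigma(1)}}\cdots\xi_{i_dj_{\sigma(d)}}$. These are homogeneous in each row index and in each column index. Hence $\sum\lambda_\sigma\xi_{1\sigma(1)}\cdots\xi_{m\sigma(m)}$ vanishes in $O$ if and only if $\sum\lambda_\sigma\sigma\in I_m$. Put $\xi_{00}=1$ and $\xi_{i0}=\xi_{0i}=0$ for $i\ge1$. Let $B$ be the associative $O$-algebra with free basis $e_{ji}$ $(i,j\ge0)$ and multiplication $e_{ji}e_{kl}=\xi_{ik}e_{jl}$.

We claim that $B$ has a polynomial identity. Let $a_r=e_{j_ri_r}$ for $0\le r\le m+1$, and let $\sigma\in S_m$. Then
\[
a_0a_{\sigma(1)}\cdots a_{\sigma(m)}a_{m+1}=e_{j_0i_{m+1}}\prod_{r=0}^m\xi_{i_rj_{r^+}},
\]
where $r^+$ is the index following $r$ on the left side. Specify which of $i_0,\dots,i_m,j_1,\dots,j_{m+1}$ are zero; there are $4^{m+1}$ choices. The product vanishes unless $r\mapsto r^+$ restricts to a bijection from $\{r\le m:i_r\ne0\}$ onto $\{r\ge1:j_r\ne0\}$, and then it depends on $\sigma$ only through this bijection. By (i), at most $d^{2(m+1)}$ linear conditions on scalars $\lambda_\sigma$ ensure that $\sum\lambda_\sigma a_0a_{\sigma(1)}\cdots a_{\sigma(m)}a_{m+1}=0$ for all basis elements with the specified zero indices. The claim follows, since $(4d^2)^{m+1}<m!$ for large $m$.

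Now Lemma \ref{kemer} gives, for large $m$,
\[
0=\sum_{\sigma\in S_m}e_{01}e_{\sigma(1)0}\cdots e_{0m}e_{\sigma(m)0}
=e_{00}\sum_{\sigma\in S_m}\xi_{1\sigma(1)}\cdots\xi_{m\sigma(m)},
\]
which proves (ii).

(iii) The partition $((p-1)r,\dots,2(p-1),p-1)$ of $m=(p-1)r(r+1)/2$ is a $p$-core, so its Specht module over $\F$ is simple (see \cite{JK}). All its hooks have length less than $pr$. Its dimension is therefore at least $m!/(pr)^m\ge(m/(3pr))^m$, and $m/r$ tends to infinity with $r$.
\end{proof}

For the rest of this section we assume that Proposition \ref{main} is false. We first pass to a verbally prime counterexample, as is usual in the theory of polynomial identities.

Let $\mathcal A$ be the free unital associative $\F$-algebra on countably many variables. Call an ideal of $\mathcal A$ \emph{invariant} if it is stable under substitutions of Lie polynomials for the variables. As $\F$ is infinite, an invariant ideal contains the multihomogeneous components and the linearizations of its elements. Let $T_0$ be the invariant ideal generated by the left side of \eqref{engel}. Let $\Sigma_M$ be the set of multilinear polynomials obtained from the left side of \eqref{sparse} by taking each $t_j$ to be a product of at most $p-2$ further variables. Up to renaming variables this set is finite.

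By our assumption and Lemma \ref{basic}(i), $T_0$ contains none of the sets $\Sigma_M$. Choose an invariant ideal $T\supseteq T_0$ maximal with this property. From now on $A=\mathcal A/T$, and $L$ is the Lie subalgebra generated by the variables. The pair $(A,L)$ is admissible, $A\ne0$, and the following statements hold.
\begin{itemize}
\item[(P1)] If $f,g$ are polynomials in disjoint sets of variables, both nonzero in $A$, then $fAg\ne0$.
\item[(P2)] A multihomogeneous polynomial vanishes in $A$ if its complete linearization does.
\end{itemize}
For (P1), note that a product of two invariant ideals containing $\Sigma_M$ and $\Sigma_{M'}$ contains $\Sigma_{M+M'}$. For (P2), let $D=\F[\epsilon_1,\epsilon_2,\dots]/(\epsilon_1^2,\epsilon_2^2,\dots)$, and let $D^+$ be its augmentation ideal. The polynomials vanishing on $L\otimes D^+\subseteq A\otimes D$ form an invariant ideal $T'$. A multihomogeneous polynomial belongs to $T'$ exactly when its complete linearization belongs to $T$. Thus $T'$ contains $T$ and has the same multilinear elements, whence $T'=T$.

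Call a subset of $A$ \emph{null} if it is contained in a nilpotent ideal. A finite union of null sets is null, and the null elements form an ideal $N\ne A$. We will often use the following observation. To check that a product of the shape $f_1t_1f_2\cdots t_{m-1}f_m$, or a sum of such products, vanishes for all $t_j\in A$, it suffices to take for the $t_j$ monomials in distinct new variables. Consequently such an identity survives the substitution of elements of $L$ for the variables in the $f_j$.

\begin{lem}\label{primary}
If $u,v\in A$ and $uAv$ is null, then $u\in N$ or $v\in N$.
\end{lem}

\begin{proof}
Put $U=AuA$ and $V=AvA$. The sequence $A,U,UV,UVU,\dots$ reaches zero. Its last nonzero term contains an element $h\ne0$ such that $hAf=0$, where $f$ is $u$ or $v$. We show that $f\in N$.

Let $x$ be the tuple of variables occurring in $h$ or $f$, and let $x'$ be a disjoint copy of $x$. For $\lambda\in\F$ put $x_\lambda=x+\lambda(x'-x)$. Choose $m>\deg h$ and monomials $t_1,\dots,t_m$ in new variables, and consider
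\[
\Phi(\lambda,\mu_1,\dots,\mu_m)=h(x_\lambda)\,t_1f(x_{\mu_1})\cdots t_mf(x_{\mu_m}).
\]
We have $h(x_\lambda)Af(x_\lambda)=0$, so $\Phi$ vanishes whenever $\lambda$ equals some $\mu_j$. Its degree in $\lambda$ is less than $m$. Hence it vanishes whenever the $\mu_j$ are distinct, and therefore identically. Taking $\lambda=1$ and all $\mu_j=0$, we obtain
\[
h(x')\,A\,f(x)t_2f(x)\cdots t_mf(x)=0.
\]
By (P1), $ft_2f\cdots t_mf=0$. Thus $(AfA)^m=0$.
\end{proof}

By a \emph{form} $f(y,z)$, where $z$ is a possibly empty tuple of variables, we mean a polynomial that is linear in $y$ and in each entry of $z$. It may involve other variables in an arbitrary way; these are kept fixed. We say that $f$ is \emph{thin in $y$} if, for a new variable $a$, the set of all $f(a,z)$ with the entries of $z$ ranging over $L$ is null. Equivalently, for some $M$,
\begin{equation}\label{thin}
\sum_{\sigma\in S_M}f(y_{\sigma(1)},z_1)\,t_1\cdots t_{M-1}\,f(y_{\sigma(M)},z_M)=0
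\end{equation}
for all $t_j\in A$ and all choices of the arguments in $L$. Indeed, \eqref{thin} is obtained by linearizing in $a$, and the converse follows from (P2). If \eqref{thin} holds for $M$, it holds for all larger numbers.

The next lemma is the key step. It transfers thinness from one variable to another.

\begin{lem}\label{transfer}
Suppose that forms $g,\theta,\psi$ satisfy
\[
g(y,b,z)=\theta(\ell(y,b),z)+\psi(y,b,z),
\]
where $\ell$ is a Lie polynomial linear in $y$ and in $b$ and not involving $z$. If $g$ and $\theta$ are thin in their first arguments and $\psi$ is thin in $b$, then $g$ is thin in $b$.
\end{lem}

\begin{proof}
Choose $M$ for which the three identities of type \eqref{thin} hold. For a finite set $K$, let $I(K)$ be the ideal of $\F[\mathrm{Sym}(K)]$ generated by the symmetrizers of the $M$-element subsets of $K$. By Lemma \ref{sym}(i), its codimension is at most $M^{2|K|}$.

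Take new variables $y_1,\dots,y_m,b_1,\dots,b_m$, tuples $z_1,\dots,z_m$ of new variables, and monomials $t_j$ in further new variables. Consider the products
\begin{equation}\label{products}
f_1(y_{\tau(1)},b_{\sigma(1)},z_1)\,t_1\cdots t_{m-1}\,f_m(y_{\tau(m)},b_{\sigma(m)},z_m),
\end{equation}
where $\sigma,\tau\in S_m$ and each $f_j$ is $g$ or $\psi$. Let $W_r$ be the span of those with at least $r$ factors $\psi$. The group $S_m$ acts on $W_r$ by renaming the $b_j$.

We claim that a product \eqref{products} with exactly $r$ factors $\psi$ generates in $W_r/W_{r+1}$ a submodule of dimension at most $(2M^4)^m$. We may assume $\tau=1$. Let $K$ and $K'$ be the sets of positions occupied by $g$ and by $\psi$. The submodule is spanned by the products obtained by varying $\sigma$. There are at most $2^m$ possibilities for the set $\sigma(K)$. Fix one of them, represented by a permutation $\sigma_0$. For $\rho,\pi\in\mathrm{Sym}(K)$ and $\pi'\in\mathrm{Sym}(K')$, let $Q(\rho,\pi,\pi')$ be the image in $W_r/W_{r+1}$ of the product whose $j$th factor is
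\[
g(y_{\rho\pi(j)},b_{\sigma_0\pi(j)},z_j)\quad(j\in K),
\qquad
\psi(y_j,b_{\sigma_0\pi'(j)},z_j)\quad(j\in K').
\]
Extend $Q$ trilinearly to the group algebras.

If $\rho\in I(K)$, then $Q=0$, because $g$ is thin in $y$. If $\pi'\in I(K')$, then $Q=0$, because $\psi$ is thin in $b$. The permutation $\pi$ moves the pairs $(y_{\rho(i)},b_{\sigma_0(i)})$ as wholes. Modulo $W_{r+1}$ we may replace every factor $g(y,b,z)$ by $\theta(\ell(y,b),z)$. Since $\theta$ is thin, it follows that $Q=0$ also for $\pi\in I(K)$. Thus the values of $Q$ span a space of dimension at most $M^{4|K|+2|K'|}\le M^{4m}$. The products with $\tau=1$ and $\sigma(K)=\sigma_0(K)$ are the elements $Q(\pi^{-1},\pi,\pi')$, and the claim is proved.

Hence every composition factor of $W_0$ has dimension at most $(2M^4)^m$. By Lemma \ref{sym}(iii) we can choose $m$ so that $\F S_m$ has a simple module of larger dimension. A primitive idempotent $c\ne0$ corresponding to this module annihilates $W_0$, whatever the monomials $t_j$ are.

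For $n\ge m$, let $E_n$ consist of the elements $\sum\lambda_\sigma\sigma\in\F S_n$ for which
\[
\sum_\sigma\lambda_\sigma\,g(y_1,b_{\sigma(1)},z_1)\,t_1\cdots t_{n-1}\,g(y_n,b_{\sigma(n)},z_n)=0
\]
holds identically. We have shown that $c\beta\in E_m$ for all $\beta\in S_m$. Therefore $\alpha c\beta\in E_n$ for all $\alpha,\beta\in S_n$: in the corresponding sum only $m$ factors vary, and the others can be absorbed into the $t_j$. By Lemma \ref{sym}(ii), $E_n$ contains $\sum_{\sigma\in S_n}\sigma$ for large $n$. This says that $g$ is thin in $b$.
\end{proof}

We apply Lemma \ref{transfer} twice.

\begin{lem}\label{long}
For every $r\ge0$ we have $L^r\not\subseteq N$.
\end{lem}

\begin{proof}
Otherwise, since $1\notin N$, there are a monomial $u\notin N$ and a new variable $a$ such that $ua\in N$. We show by induction on $k$ that the form $uy_1\cdots y_kb$ is thin in $b$. For $k=0$ this is our assumption. For $k\ge1$, put $v=uy_1\cdots y_{k-1}$ and write
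\[
vyb=v[y,b]+vby.
\]
By induction $vy$ and $vyb$ are thin in $y$, and $vby$ is thin in $b$. Lemma \ref{transfer} shows that $vyb$ is thin in $b$, as required.

Thus each $uL^ka$ is null, and so is $uAa$ by Lemma \ref{basic}(i). By Lemma \ref{primary}, $a\in N$. Linearizing, we get $\Sigma_M\subseteq T$ for some $M$, a contradiction.
\end{proof}

\begin{lem}\label{annihilator}
Let $u\in A\setminus N$ and $\Lambda=\{l\in L: uAl\subseteq N\}$. Then $\Lambda^{(p-1)^3}\subseteq N$.
\end{lem}

\begin{proof}
Both $\Lambda$ and $\Omega=[\Lambda,L]$ are ideals of $L$. Fix $l_1,l,l_3\in\Lambda$, take new variables $y,b$, and put
\begin{gather*}
g(y,b)=uyl_1[l,b]l_3,\qquad \theta(y)=uyl_3,\qquad \ell(y,b)=[[y,l_1],[l,b]],\\
\psi(y,b)=ul_1y[l,b]l_3+u[l,b][y,l_1]l_3.
\end{gather*}
Then $g=\theta(\ell)+\psi$. For a new variable $a$, the elements $ual_1$, $ual_3$, $ul_1$ and $u[l,a]$ belong to $N$. Hence the hypotheses of Lemma \ref{transfer} hold, and $uLl_1[l,a]l_3$ is null. We may substitute any element of $L$ for $a$ and take finite sums. It follows that $uLl_1l_2l_3$ is null for any fixed $l_1,l_2,l_3\in\Omega$.

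For $x\in A$ and $l_1,\dots,l_s\in\Omega$ we have
\begin{equation}\label{move}
uxl_1\cdots l_s\equiv u[x,l_1,\dots,l_s]
\end{equation}
modulo the nilpotent ideal generated by $ul_1,\dots,ul_s$. In particular,
\begin{equation}\label{three}
u[L,l_1,l_2,l_3]\text{ is null for any fixed }l_1,l_2,l_3\in\Omega.
\end{equation}

Next we show by induction on $k$ that $uL^kl_1\cdots l_r$ is null for any fixed $l_1,\dots,l_r\in\Omega$, where $r=(k+1)^2$. This is clear for $k=0$. Let $k\ge1$, and apply \eqref{move} with $s=2k+1$ and $x=y_1\cdots y_k$, where $y_j\in L$. By the Leibniz rule, $[x,l_1,\dots,l_s]$ is a sum of products $y_1'\cdots y_k'$ of elements of $L$. In each of them some factor $y_j'$ lies in $[L,l_\alpha,l_\beta,l_\gamma]$, with $\alpha<\beta<\gamma\le s$. Moving this factor to the front, we obtain
\[
uy_1'\cdots y_k'\,l_{s+1}\cdots l_r\in
u[L,l_\alpha,l_\beta,l_\gamma]A+uL^{k-1}l_{s+1}\cdots l_r.
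\]
The first summand is null by \eqref{three}, and the second is null by induction, since $r-s=k^2$. Only finitely many null sets have been used, and they do not depend on the $y_j$. This completes the induction.

By Lemma \ref{basic}(i), $uAl_1\cdots l_r$ is null when $r=(p-1)^2$. Lemma \ref{primary} now gives $\Omega^{(p-1)^2}\subseteq N$. Finally, $\Lambda^{p-1}\subseteq A\Omega=\Omega A$ by Lemma \ref{basic}(iii), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $\bar A=A/N$, and let $\bar L$ be the image of $L$. Let $\mathcal I$ be the set of ideals $\Gamma$ of $\bar L$ such that $\Gamma^{s+1}=0$ in $\bar A$ for some $s\ge0$. Given $\Gamma\in\mathcal I$, take $s$ minimal and $0\ne\bar u\in\Gamma^s$. Then $\bar u\bar A\Gamma=0$, so Lemma \ref{annihilator} gives $\Gamma^{(p-1)^3}=0$. The set $\mathcal I$ is closed under finite sums. Hence the sum $\Omega$ of all its members satisfies $\Omega^{(p-1)^3}=0$.

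By Lemma \ref{long}, $\Omega\ne\bar L$. By Lemmas \ref{basic}(ii) and \ref{kostrikin}, the Lie algebra $\bar L/\Omega$ has a nonzero abelian ideal $\Gamma/\Omega$. Lemma \ref{basic}(iii) shows that $\Gamma^{p-1}$ lies in the nilpotent ideal $\bar A\Omega$. Thus $\Gamma\in\mathcal I$ and $\Gamma\subseteq\Omega$. This contradiction proves the proposition.
\end{proof}

\section{Theorem A}

An identity of an associated graded algebra need not hold in the original algebra. Dimensions, however, are preserved. We therefore turn Proposition \ref{main} into a dimension bound.

\begin{lem}\label{dimension}
There is a number $C=C(p)$ with the following property. Let $A$ be a graded $\F_p$-algebra generated by elements $x_1,\dots,x_m$ of degree one, and let $L$ be the Lie subalgebra they generate. If $(A,L)$ is admissible, then $\dim A\le C^m$.
\end{lem}

\begin{proof}
Let $M$ be as in Proposition \ref{main}. By \eqref{sparse}, a word in the $x_i$ containing a strictly decreasing subsequence of length $M$ is a linear combination of lexicographically smaller words of the same length. Thus $A$ is spanned by words whose positions can be coloured with $M$ colours so that the letters of each colour form a nondecreasing sequence.

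By Lemma \ref{kostrikin}, the free $(p-1)$-Engel Lie algebra over $\F_p$ on $M$ generators is nilpotent. Together with Lemma \ref{basic}, this gives a $p$-bounded number $c$ such that every word of length $c$ involving at most $M$ different generators is zero in $A$.

In a coloured word each colour changes its letter fewer than $m$ times. Hence, among any $Mm$ disjoint subwords of length $c$, there is one in which no colour changes its letter, and that subword is zero. So a nonzero coloured word has length $n<cMm$. It is determined by its colouring and by the multiplicity of each letter in each colour, which gives at most $M^n2^{n+Mm}$ possibilities. The lemma follows.
\end{proof}

The first half of the next proof is a classical argument of Amitsur (see \cite{Ro}).

\begin{lem}\label{nil}
Let $R$ be a unital $\F_p$-algebra generated by a set $Z$ and satisfying a multilinear identity of degree $s$. Suppose that $B^c=0$ whenever $B$ is a subalgebra without identity generated by at most $s$ elements of $Z$. Then the ideal $J$ generated by $Z$ is nil of $(p,s,c)$-bounded index.
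\end{lem}

\begin{proof}
Let $B$ be such a subalgebra and let $r>s$. Put $U_j=B^{r-j}RB^j$ for $1\le j\le s$. If $i>j$, then $U_iU_j\subseteq RB^rR$. The identity therefore gives
\[
(B^{r-1}R)^sB^s=U_1\cdots U_s\subseteq RB^rR,
\]
whence $(RB^{r-1}R)^{s+1}\subseteq RB^rR$. It follows that $RB^sR$ is nilpotent of index at most $b=(s+1)^c$. Thus $J^s$ is a sum of ideals $I_\alpha$ with $I_\alpha^b=0$.

By Lemma \ref{kemer}, $R$ satisfies \eqref{sparse} for some $(p,s)$-bounded $M$. Put $J_i=\sum_\alpha I_\alpha^{2^i}$. Let $a=\sum a_\alpha\in J_i$, with $a_\alpha\in I_\alpha^{2^i}$, and expand $a^M$. The terms with pairwise distinct indices add up to zero, by \eqref{sparse} with all $t_j=1$. A term in which $\alpha$ occurs twice lies in $I_\alpha^{2^{i+1}}$. Hence $a^M\in J_{i+1}$. Since $J_0=J^s$ and $J_i=0$ for $2^i\ge b$, the result follows.
\end{proof}

In the rest of this section $G$ is a finite $p$-group generated by a normal subset $X=X^{-1}$, and we may assume that $1\in X$. Put
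\[
Y=X\cup\{[g,x]:g\in G,\ x\in X\}.
\]
As $[g,x]=(x^{-1})^gx$, each element of $Y$ is a product of two elements of $X$.

\begin{prop}\label{linear}
Let $V$ be a finite $\F_pG$-module such that $(g-1)^{p-1}$ annihilates $V$ whenever $g$ is a product of $p-1$ elements of $Y$. Then there is a $p$-bounded power $q$ of $p$ such that $g^q$ acts trivially on $V$ for every $g\in G$.
\end{prop}

\begin{proof}
We may assume $V\ne0$. Let $R$ be the image of $\F_pG$ in $\mathrm{End}(V)$. We use the same symbols for elements of $G$ and their images in $R$.

Take $x_1,\dots,x_m\in X$. Let $R_0$ be the subalgebra they generate, and let $J$ be the ideal of $R_0$ generated by the $x_i-1$. This ideal is nilpotent because $G$ is a $p$-group. Put $A=\bigoplus_{r\ge0}J^r/J^{r+1}$, and let $L$ be the Lie subalgebra generated by the images $\bar x_i$ of the $x_i-1$ in $J/J^2$. The group commutator $y=[x_{i_1},\dots,x_{i_r}]$ belongs to $Y$, and $y-1\in J^r$ represents $[\bar x_{i_1},\dots,\bar x_{i_r}]$. These Lie brackets span $L$.

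We claim that $(A,L)$ is admissible. Put $n=p-1$, let $y_1,\dots,y_n$ be such group commutators, of weights $r_1,\dots,r_n\ge1$, and write $a_j=y_j-1$. By hypothesis,
\[
\sum_{K\subseteq\{1,\dots,n\}}(-1)^{n-|K|}\Bigl(\prod_{j\in K}(1+a_j)-1\Bigr)^{n}=0,
\]
where the products are taken in increasing order. On expanding, only monomials involving every $a_j$ survive, and those of degree $n$ add up to $\sum_{\sigma\in S_n}a_{\sigma(1)}\cdots a_{\sigma(n)}$. This sum therefore lies in $J^{r_1+\dots+r_n+1}$, which proves the claim.

We draw two conclusions. First, Lemma \ref{dimension} gives
\begin{equation}\label{dim}
\dim R_0=\dim A\le C^m.
\end{equation}
Second, by Lemma \ref{basic}(i) and the nilpotency of $J$, the algebra $R_0$ is spanned by products of at most $p-2$ factors $y-1$ with $y\in Y$. Letting $x_1,\dots,x_m$ run through all of $X$, we see that $R$ is spanned by the products of $2p$ elements of $X$.

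Choose a $p$-bounded number $s$ with $s!>C^{2ps}$, and put $m=2ps$. Let $\Delta$ be the set of all $m$-tuples of elements of $X$. The direct power $G^\Delta$, its subset $X^\Delta$ and its module $V^\Delta$ satisfy the hypotheses of the proposition. Let $\xi_1,\dots,\xi_m\in X^\Delta$ be the coordinate functions, and set
\[
\eta_j=\xi_{2p(j-1)+1}\cdots\xi_{2pj}\qquad(1\le j\le s).
\]
By \eqref{dim}, applied to the $\xi_i$, the $s!$ operators $\eta_{\sigma(1)}\cdots\eta_{\sigma(s)}$ on $V^\Delta$ are linearly dependent. Reading this relation in each coordinate, we obtain a nonzero multilinear polynomial of degree $s$ that vanishes in $R$ whenever its arguments are products of $2p$ elements of $X$. These products span $R$, so the polynomial is an identity of $R$.

By \eqref{dim}, any $s$ elements of $Z=\{x-1:x\in X\}$ generate a nilpotent algebra of $p$-bounded dimension, and so of $p$-bounded nilpotency index. Lemma \ref{nil} now yields a $p$-bounded power $q$ of $p$ such that $g^q-1=(g-1)^q=0$ in $R$ for every $g\in G$.
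\end{proof}

We also need the following theorem of Mann \cite{M}.

\begin{lem}\label{mann}
If $H$ is a finite group and $H/Z(H)$ has exponent dividing $n$, then $H'$ has $n$-bounded exponent.
\end{lem}

\begin{proof}[Proof of Theorem A]
We will use only that every product of $p$ elements of $Y$ has order dividing $p$. This also justifies the remark following the statement of the theorem.

Let $B$ be a maximal abelian normal subgroup of $G$, so that $C_G(B)=B$. The subgroup $V=[B,G]$ is generated by the elements $v=[b,x]$ with $b\in B$ and $x\in X$. These belong to $Y$, so $V$ is elementary abelian. If $g$ is a product of $p-1$ elements of $Y$, then $g^p=(gv)^p=1$. In additive notation this gives
\[
0=v(1+g+\dots+g^{p-1})=v(g-1)^{p-1}.
\]
Hence Proposition \ref{linear} applies to $V$. Let $q$ be the number it provides.

Now let $g\in G$ and $b\in B$ be arbitrary. Since $g^q$ centralizes $V$, we have $[b,g^{pq}]=[b,g^q]^p=1$. Thus $g^{pq}\in C_G(B)=B$. Also $[b^p,g]=[b,g]^p=1$, so $B^p\le Z(G)$. It follows that $G/Z(G)$ has exponent dividing $p^2q$. By Lemma \ref{mann}, $G'$ has $p$-bounded exponent. The abelian group $G/G'$ is generated by elements of order dividing $p$, and the proof is complete.
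\end{proof}

\section{Theorem B}

We recall the result of Detomi, Morigi and Shumyatsky \cite[Theorem B]{DMS} discussed in the introduction.

\begin{prop}\label{dms}
To each positive integer $f$ there corresponds a number $k_0(f)$ for which the following holds. Let $w$ be a word and $G$ a finite group. If all nilpotent subgroups of $G$ generated by $w_{k_0(f)}$-values have exponent dividing $f$, then $w(G)$ has $(f,w)$-bounded exponent.
\end{prop}

Theorem A allows us to derive its hypothesis from the orders of elements.

\begin{lem}\label{nilpotent}
For each squarefree $e$ there is a number $f=f(e)$ with the following property. Let $w$ be a word, $j\ge1$, and $G$ a finite group in which all $w_{2e^2j}$-values have order dividing $e$. Then every nilpotent subgroup of $G$ generated by $w_j$-values has exponent dividing $f$.
\end{lem}

\begin{proof}
Let $H$ be such a subgroup, and let $S$ be the set of all $w_j$-values of $G$ lying in $H$. The elements of $S$ have order dividing $e$. Hence each prime $p$ dividing $|H|$ divides $e$, and the Sylow $p$-subgroup $P$ of $H$ is generated by
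\[
X=\{s^{ie/p}:s\in S,\ 0\le i<p\}.
\]
This set is normal in $P$, is closed under inverses, and consists of $w_{ej}$-values. A product of at most $2p$ elements of $X$ is a $w_{2e^2j}$-value lying in $P$. As $e$ is squarefree, its order divides $p$. By Theorem A, the exponent of $P$ divides a power $f_p$ of $p$ depending only on $p$. We can take $f=\prod_{p\mid e}f_p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f=f(e)$ be as in Lemma \ref{nilpotent}. Since $f$ does not depend on $j$, we may put $j=k_0(f)$ and $k=2e^2j$. Suppose that all $w_k$-values in the finite group $G$ have order dividing $e$. By Lemma \ref{nilpotent}, every nilpotent subgroup generated by $w_j$-values has exponent dividing $f$. Proposition \ref{dms} shows that the exponent of $w(G)$ is $(e,w)$-bounded.
\end{proof}

Applying Theorem B to finite quotients, we obtain the following.

\begin{cor}
Let $e$ be squarefree and let $k=k(e)$ be as in Theorem B. If a residually finite group $G$ satisfies the law $(w_k)^e\equiv1$, then $w(G)$ has finite $(e,w)$-bounded exponent. If $G$ is profinite, the same is true of the closure of $w(G)$.
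\end{cor}

We close by indicating why the proof does not cover $e=p^2$. In that case the identity corresponding to \eqref{engel} has degree $p^2-1$. Every commutative algebra of characteristic $p$ satisfies this identity, so it does not bound the length of the products needed to span the enveloping algebra. Lemma \ref{basic}(i), which was used both in Section 2 and in Proposition \ref{linear}, is then unavailable.

\begin{thebibliography}{99}

\bibitem{DDN} C. d'Elb\'ee, Y. Davoust and J. Tindzogho Ntsiri, A Dubnov--Ivanov--Nagata--Higman theorem for NIP nilrings, arXiv:2610.03845.

\bibitem{DMS} E. Detomi, M. Morigi and P. Shumyatsky, Bounding the exponent of a verbal subgroup, Ann. Mat. Pura Appl. {\bf 193} (2014), 1431--1441.

\bibitem{JK} G. James and A. Kerber, {\it The Representation Theory of the Symmetric Group}, Addison-Wesley, Reading, 1981.

\bibitem{Ke} A. R. Kemer, Multilinear identities of the algebras over a field of characteristic $p$, Internat. J. Algebra Comput. {\bf 5} (1995), 189--197.

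\bibitem{Ko} A. I. Kostrikin, {\it Around Burnside}, Springer, Berlin, 1990.

\bibitem{La} V. N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, Uspekhi Mat. Nauk {\bf 27} (1972), no. 4, 213--214.

\bibitem{M} A. Mann, The exponents of central factor and commutator groups, J. Group Theory {\bf 10} (2007), 435--436.

\bibitem{PY} D. Peng and J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

\bibitem{RY} M. Ren and M. Yue, No group variety is inherently nonfinitely based, arXiv:2612.43719.

\bibitem{Ro} L. H. Rowen, {\it Polynomial Identities in Ring Theory}, Academic Press, New York, 1980.

\bibitem{S1} P. Shumyatsky, On groups with commutators of bounded order, Proc. Amer. Math. Soc. {\bf 127} (1999), 2583--2586.

\bibitem{S2} P. Shumyatsky, On the exponent of a verbal subgroup in a finite group, J. Aust. Math. Soc. {\bf 93} (2012), 325--332.

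\bibitem{Z1} E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, Math. USSR Izv. {\bf 36} (1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, A solution of the restricted Burnside problem for 2-groups, Math. USSR Sb. {\bf 72} (1992), 543--565.

\end{thebibliography}

\end{document}
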